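\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\Op}{\mathsf{H}_{\alpha,\beta}}
\newcommand{\sfA}{\mathsf{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sd}{\sigma_{\rm d}}

\begin{document}

\title[The bound state of a weakly deformed plane]
{A short variational proof of the bound state asymptotics
for a $\delta$-interaction on a weakly deformed plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Schr\"odinger operator in $\R^3$ with an attractive
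$\delta$-interaction of strength $\alpha$ on the graph of $\beta f$,
where $f\not\equiv0$ is a compactly supported Lipschitz function.
For $f\in C^2$, Exner, Kondej and Lotoreichik showed that when
$\beta>0$ is small there is exactly one discrete eigenvalue, lying
exponentially close to $-\frac14\alpha^2$. We give a short proof that
uses only the quadratic form. It also yields the constant in front of
the exponential. In the original statement this constant is $1$, which
scaling shows to be impossible in general. We prove the corrected
formula with the same exponent and the same relative error $o(1)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
An attractive $\delta$-interaction on a surface models a particle that
is held near the surface but can tunnel away from it; see~\cite{E08}.
A basic question is whether bending the support produces a bound
state. For asymptotically straight curves in the plane it
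does~\cite{EI01}. For a locally deformed plane in $\R^3$ this is known
when the coupling is strong~\cite{EK03} and, by the work of Exner,
Kondej and Lotoreichik~\cite{EKL18}, when the deformation is small. A
general result is still missing; cf.~\cite[Sec.~1]{HLV26}.

The proof in~\cite{EKL18}, the only one we know of, applies the
Birman--Schwinger principle. It expands a singular integral kernel in
weighted spaces, differentiates several operator families in the
spectral parameter, analyses an implicit equation, and identifies the
exponent through an integral representation of the relativistic
Schr\"odinger operator. The purpose of this paper is to replace all of
this by a Poincar\'e inequality on a disc and one Taylor expansion of
the quadratic form.

\subsection*{Notations}
Points of $\R^3$ are written as $(x,t)$ with $x\in\R^2$ and $t\in\R$.
A hat denotes the unitary Fourier transform. Norms and inner products
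without a subscript are those of $L^2$ over the whole space. We write
$q(\cdot,\cdot)$ for the symmetric bilinear form of a quadratic form
$q[\cdot]$. All our forms have real coefficients, so we work with
real-valued functions. The letter $C$ stands for positive constants
that depend only on $f$ and on the radius $R$ fixed in
Section~\ref{sec:var}, and $\gamma$ is Euler's constant.

\subsection{The spectral problem}
Let $f\colon\R^2\to\R$, $f\not\equiv0$, be Lipschitz with compact
support. For $\beta\ge0$ let $\Gamma$ be the graph of $\beta f$. For
$\alpha>0$ the form
\[
  \mathfrak h_{\alpha,\beta}[u]
  :=\|\nabla u\|^2-\alpha\|u|_\Gamma\|^2_{L^2(\Gamma)},
  \qquad u\in H^1(\R^3),
\]
is closed and bounded from below~\cite{BEKS94,BEL14}. We denote the
associated self-adjoint operator in $L^2(\R^3)$ by $\Op=\Op(f)$ and the
bottom of its spectrum by $\lambda_1^\alpha(\beta)$. As
in~\cite{EKL18}, put
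\begin{equation}\label{eq:D}
  \cD_{\alpha,f}:=\int_{\R^2}|p|^2
  \bigg(\alpha^2-\frac{2\alpha^3}{\sqrt{4|p|^2+\alpha^2}+\alpha}\bigg)
  |\widehat f(p)|^2\dd p .
\end{equation}
For $p\ne0$ the bracket lies in $(0,\alpha^2)$, so
$0<\cD_{\alpha,f}<\infty$.

\begin{prop}\label{prop:scaling}
For $\ell>0$ let $f_\ell(x):=\ell f(x/\ell)$. Then
$\mathsf H_{\alpha/\ell,\beta}(f_\ell)$ is unitarily equivalent to
$\ell^{-2}\Op(f)$, and $\cD_{\alpha/\ell,f_\ell}=\cD_{\alpha,f}$.
\end{prop}

\begin{proof}
The graph of $\beta f_\ell$ is $\ell\Gamma$, so the unitary map
$u\mapsto\ell^{-3/2}u(\cdot/\ell)$ gives the first claim. For the
second, insert $\widehat{f_\ell}(p)=\ell^3\widehat f(\ell p)$
in~\eqref{eq:D} and change variables.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thm:main}
Let $\alpha>0$ and $f$ be as above. For all sufficiently small
$\beta>0$ the discrete spectrum of $\Op$ consists of exactly one simple
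eigenvalue. There is a constant $\cP_{\alpha,f}\in(0,\infty)$ such that
\begin{equation}\label{eq:main}
  \lambda_1^\alpha(\beta)=-\frac{\alpha^2}{4}
  -\cP_{\alpha,f}\exp\bigg(-\frac{16\pi}{\cD_{\alpha,f}\beta^2}\bigg)
  \big(1+o(1)\big),\qquad\beta\to0+.
\end{equation}
It satisfies $\cP_{\alpha/\ell,f_\ell}=\ell^{-2}\cP_{\alpha,f}$, and
for $\alpha=2$ it is given by~\eqref{eq:P} below.
\end{thm}

The main theorem of~\cite{EKL18} (we refer to the arXiv version) is
this statement for $f\in C^2$, but with $1$ in place of
$\cP_{\alpha,f}$. \emph{In that form it is not true in general.} By
Proposition~\ref{prop:scaling}, a dilation multiplies the gap
$-\frac14\alpha^2-\lambda_1^\alpha(\beta)$ by $\ell^{-2}$ and leaves
the exponential unchanged. The factor $1$ can therefore be right for at
most one of the pairs $(\alpha/\ell,f_\ell)$, $\ell>0$, and by
Theorem~\ref{thm:main} it is right for exactly one. The discrepancy
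arises in Step~3 of the proof in~\cite{EKL18}, where an asymptotic
equivalence of logarithms is exponentiated. That step establishes
\[
  \ln\big(-\tfrac14\alpha^2-\lambda_1^\alpha(\beta)\big)
  =-\frac{16\pi}{\cD_{\alpha,f}\beta^2}\big(1+o(1)\big),
\]
which is the usual form of two-dimensional weak coupling
results~\cite{S76,BSW26} and follows from~\eqref{eq:main}. For ordinary
potentials such prefactors are familiar in physics; see,
e.g.,~\cite{A98}.

Our proof flattens $\Gamma$ and then splits the energy exactly into two
parts. One belongs to a radial function outside a disc and is given by
Bessel functions. The other is a regular perturbation problem at the
threshold energy. The eigenvalue sits where the two parts cancel.

Several ingredients have a history. The closest method is the
variational approach to weak coupling of Frank, Morozov and
Vugalter~\cite{FMV11}. For radial problems they match a threshold
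solution to a Bessel tail, and they obtain uniqueness by imposing one
condition at the matching radius. Trial functions made of a threshold
mode and a correction go back to Goldstone and Jaffe~\cite{GJ92}, and
were combined with a $K_0$ tail for curved layers in~\cite{DEK01}.
Flattening by a change of variables is standard for weakly deformed
waveguides and layers~\cite{BGRS97,BEGK01,EKr01}. What we add is a
splitting that needs no radial symmetry of $f$, and an expansion that
gives the upper and lower bounds together, accurately enough to fix the
prefactor.

\subsection*{Organisation of the paper}
Section~\ref{sec:var} contains the flattening, the splitting and the
expansion. Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:proof}, and Section~\ref{sec:dis} closes with some
remarks.

\section{Variational reformulation}\label{sec:var}

By Proposition~\ref{prop:scaling} with $\ell=\alpha/2$, it suffices to
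treat $\alpha=2$, and we do so from now on. Fix an open disc
$B=\{|x|<R\}$ containing the support of $f$. Put $Z:=B\times\R$, and
let $\|\cdot\|_Z$ be the norm of $H^1(Z)$. Throughout,
$0\le\beta\le1$.

\subsection{Flattening the surface}
The transverse ground state is $\chi(t):=e^{-|t|}$. It satisfies
$\|\chi\|=\|\chi'\|=\chi(0)=1$, and integration by parts gives
$(h,\chi)_{H^1(\R)}=2h(0)$ for $h\in H^1(\R)$. Hence the transverse
form
\[
  \tau[h]:=\|h\|^2_{H^1(\R)}-2h(0)^2
\]
obeys
\begin{equation}\label{eq:tau}
  \tau(\chi,h)=0,\qquad \tau[h]=\|h-h(0)\chi\|^2_{H^1(\R)}\ge0 .
\end{equation}
With $h_0:=h-h(0)\chi$ we have $h=(h,\chi)\chi+h_0-(h_0,\chi)\chi$.
Thus $\|h\|_{H^1(\R)}\le\sqrt2\,|(h,\chi)|+(1+\sqrt2)\,\tau[h]^{1/2}$,
and so
\begin{equation}\label{eq:gap}
  \|h\|^2_{H^1(\R)}\le4(h,\chi)^2+12\,\tau[h].
\end{equation}

The shear $(x,t)\mapsto(x,t+\beta f(x))$ is bi-Lipschitz and preserves
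volume. The substitution $U(x,t):=u(x,t+\beta f(x))$ is therefore
unitary in $L^2(\R^3)$ and maps $H^1(\R^3)$ onto itself. It turns
$\mathsf H_{2,\beta}+1$ into the operator $\sfA_\beta$ with the form
\[
  q_\beta[U]=\int_{\R^3}\Big(|\nabla_xU-\beta\,\p_tU\,\nabla f|^2
  +(\p_tU)^2+U^2\Big)-2\int_{\R^2}g_\beta\,U(x,0)^2\dd x ,
\]
where $g_\beta:=(1+\beta^2|\nabla f|^2)^{1/2}$. Since
$2g_\beta=2+\beta^2|\nabla f|^2-(g_\beta-1)^2$ and
$g_\beta-1=\beta^2|\nabla f|^2/(1+g_\beta)$, we have
\begin{equation}\label{eq:q}
  q_\beta=q_0+\beta a+\beta^2b+\beta^4c_\beta
\end{equation}
with
\begin{align*}
  q_0[U]&=\|\nabla_xU\|^2+\int_{\R^2}\tau[U(x,\cdot)]\dd x,\\
  a[U]&:=-2\int_Z\p_tU\;\nabla f\cdot\nabla_xU,\\
  b[U]&:=\int_Z|\nabla f|^2(\p_tU)^2-\int_B|\nabla f|^2\,U(x,0)^2\dd x,\\
  c_\beta[U]&:=\int_B\frac{|\nabla f|^4}{(1+g_\beta)^2}\,U(x,0)^2\dd x.
\end{align*}
By~\eqref{eq:tau}, $2\int_BU(x,0)^2\dd x\le\|U\|_Z^2$. Consequently
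\begin{equation}\label{eq:bounded}
  |a(U,V)|+|b(U,V)|+|c_\beta(U,V)|\le C\|U\|_Z\|V\|_Z .
\end{equation}
We also regard $\chi$ as a function of $(x,t)$, and use~\eqref{eq:q} to
define $q_\beta$ on $\R\chi+H^1(\R^3)$. On this space
$q_0(\chi,\cdot)=0$.

\subsection{Splitting off the radial tail}
For $U\in H^1(\R^3)$ let $\psi_U(x):=(U(x,\cdot),\chi)$. Then
$\psi_U\in H^1(\R^2)$ and $\|\nabla\psi_U\|\le\|\nabla_xU\|$. Let
$\overline U(r)$ be the mean of $\psi_U$ over the circle $|x|=r$.
Define
\begin{align*}
  \cN&:=\{v\in H^1(\R^3)\colon \overline v(r)=0\text{ for all }r\ge R\},\\
  \cR&:=\{\phi\in H^1(\R^2)\colon \phi\text{ is radial and constant on }B\}.
\end{align*}
For $\phi\in\cR$ we denote by $\phi_B$ its value on $B$, and for
$\delta\ge0$ we put
\[
  e_\delta[\phi]:=\int_{|x|>R}\big(|\nabla\phi|^2+\delta^2\phi^2\big)\dd x.
\]

\begin{lem}\label{lem:coercive}
We have $\|v\|_Z^2\le Cq_0[v]$ for all $v\in\cN$. In particular,
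$q_\beta\ge0$ on $\cN$ for all sufficiently small $\beta$.
\end{lem}

\begin{proof}
Integrating~\eqref{eq:gap} over $B$ gives
$\|v\|_Z^2\le4\|\psi_v\|^2_{L^2(B)}+12\,q_0[v]$. The function $\psi_v$
has mean zero on $\p B$, so Poincar\'e's inequality yields
$\|\psi_v\|^2_{L^2(B)}\le C\|\nabla\psi_v\|^2\le Cq_0[v]$. This proves
the first claim. By~\eqref{eq:q} and~\eqref{eq:bounded} it implies
$q_\beta[v]\ge(1-C\beta)\,q_0[v]$.
\end{proof}

\begin{lem}\label{lem:split}
Every $U\in H^1(\R^3)$ can be written as $U=\phi\chi+v$ with
$\phi\in\cR$, $\phi_B=\overline U(R)$ and $v\in\cN$. For any
$\phi\in\cR$, $v\in\cN$ and $\delta\ge0$, the function $U=\phi\chi+v$
satisfies
\begin{equation}\label{eq:split}
  q_\beta[U]+\delta^2\|U\|^2
  =e_\delta[\phi]+q_\beta[\phi_B\chi+v]
   +\delta^2\|\phi_B\mathbf 1_Z\chi+v\|^2 .
\end{equation}
\end{lem}

\begin{proof}
For the first claim take $\phi(x):=\overline U(\max\{|x|,R\})$. On $Z$
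we have $U=\phi_B\chi+v$, so $Z$ contributes equally to both sides
of~\eqref{eq:split}. Outside $Z$ the forms $a$, $b$, $c_\beta$
contribute nothing, and $\tau[U(x,\cdot)]=\tau[v(x,\cdot)]$
by~\eqref{eq:tau}. The difference of the two sides is thus the cross
term
\[
  2\int_{|x|>R}\big(\nabla\phi\cdot\nabla\psi_v+\delta^2\phi\,\psi_v\big)\dd x
  =4\pi\int_R^\infty\big(\phi'\,\overline v'+\delta^2\phi\,\overline v\big)\,r\dd r=0.
  \qedhere
\]
\end{proof}

\begin{lem}\label{lem:tail}
For $\delta>0$ the form $e_\delta$ attains a minimum $\Lambda(\delta)$
on $\{\phi\in\cR\colon\phi_B=1\}$, at a function $\phi_\delta$, and
\[
  \frac{2\pi}{\Lambda(\delta)}=-\ln\frac{e^\gamma R\delta}{2}+o(1),
  \qquad\delta\to0+.
\]
\end{lem}

\begin{proof}
Let $K_0$ and $K_1=-K_0'$ be the modified Bessel functions of the
second kind. Put $\phi_\delta(x):=K_0(\delta|x|)/K_0(\delta R)$ for
$|x|\ge R$ and $\phi_\delta:=1$ on $B$. Outside $B$ this function
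decays exponentially and solves $\Delta\phi_\delta=\delta^2\phi_\delta$.
Green's formula gives
\[
  e_\delta(\phi_\delta,\phi)=\Lambda(\delta)\,\phi_B
  \quad\text{for all }\phi\in\cR,\qquad
  \Lambda(\delta):=\frac{2\pi\delta R\,K_1(\delta R)}{K_0(\delta R)} .
\]
Hence $e_\delta[\phi]=\Lambda(\delta)+e_\delta[\phi-\phi_\delta]$
whenever $\phi_B=1$. It remains to use
$K_0(z)=-\ln(z/2)-\gamma+\cO(z^2\ln z)$ and $zK_1(z)=1+\cO(z^2\ln z)$
as $z\to0+$; see~\cite[9.6.11, 9.6.13]{AS64}.
\end{proof}

\subsection{Expansion at the threshold}
We now expand the middle term on the right of~\eqref{eq:split}. The
next lemma provides the first-order correction to $\chi$.

\begin{lem}\label{lem:w}
There is a function $w\in\cN$, odd in $t$, such that
\begin{equation}\label{eq:w}
  q_0(w,V)=-a(\chi,V)\qquad\text{for all }V\in H^1(\R^3).
\end{equation}
Its energy is $M:=q_0[w]=\frac14\cD_{2,f}$.
\end{lem}

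\begin{proof}
By the Riesz theorem there is a unique $w\in H^1(\R^3)$ with
\[
  (w,V)_{H^1(\R^3)}=\int_{\R^3}\chi'\,\nabla f\cdot\nabla_xV=-a(\chi,V)
  \qquad\text{for all }V\in H^1(\R^3).
\]
Since $\chi'$ is odd, $w$ is odd in $t$. Hence $\psi_w=0$, so that
$w\in\cN$. Also $w(\cdot,0)=0$, so that $q_0(w,V)=(w,V)_{H^1(\R^3)}$.
This proves~\eqref{eq:w}.

Put $\omega:=(1+|p|^2)^{1/2}$. In Fourier variables,
\[
  \widehat w(p,\xi)=\frac{|p|^2\widehat f(p)\,\widehat{\chi'}(\xi)}{\omega^2+\xi^2},
  \qquad
  |\widehat{\chi'}(\xi)|^2=\frac2\pi\,\frac{\xi^2}{(1+\xi^2)^2}.
\]
Differentiating the elementary identity
$\int_\R\frac{\xi^2\dd\xi}{(k^2+\xi^2)(\omega^2+\xi^2)}=\frac{\pi}{k+\omega}$
at $k=1$ gives
$\int_\R\frac{|\widehat{\chi'}(\xi)|^2}{\omega^2+\xi^2}\dd\xi=(\omega+1)^{-2}$.
Therefore, using $|p|^2=\omega^2-1$,
\[
  M=\int_{\R^2}\frac{|p|^4\,|\widehat f(p)|^2}{(\omega+1)^2}\dd p
   =\int_{\R^2}|p|^2\Big(1-\frac{2}{\omega+1}\Big)|\widehat f(p)|^2\dd p
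   =\frac{\cD_{2,f}}4 .\qedhere
\]
\end{proof}

The term of order $\beta^4$ is described by
\begin{equation}\label{eq:J}
\begin{aligned}
  J(v)&:=q_0[v]+2a(w,v)+2b(\chi,v)+b[w]+c_0[\chi],\qquad v\in\cN,\\
  E&:=\inf_{v\in\cN}J(v).
\end{aligned}
\end{equation}
Neither $J$ nor $E$ depends on $\beta$.

\begin{prop}\label{prop:expansion}
The number $E$ is finite, and for all $v\in\cN$ and $\beta\in(0,1]$,
\begin{equation}\label{eq:expansion}
  \big|\,q_\beta[\chi+\beta w+\beta^2v]+M\beta^2-J(v)\beta^4\,\big|
  \le C\beta^5\big(1+J(v)-E\big).
\end{equation}
In particular, for all sufficiently small $\beta>0$,
\begin{equation}\label{eq:lower}
  q_\beta[\chi+v]\ge-M\beta^2+E\beta^4-C\beta^5
  \qquad\text{for all }v\in\cN .
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{eq:bounded} and Lemma~\ref{lem:coercive},
$J(v)\ge\frac12q_0[v]-C$. Hence $E$ is finite and
\begin{equation}\label{eq:vJ}
  1+\|v\|_Z^2\le C\big(1+J(v)-E\big).
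\end{equation}
Insert $U:=\chi+\beta w+\beta^2v$ in~\eqref{eq:q}. As
$q_0(\chi,\cdot)=0$, collecting powers of $\beta$ gives
\begin{align*}
  q_\beta[U]={}&\beta\,a[\chi]
  +\beta^2\big(q_0[w]+2a(\chi,w)+b[\chi]\big)\\
  &+\beta^3\big(2q_0(w,v)+2a(\chi,v)+a[w]+2b(\chi,w)\big)
  +\beta^4J(v)+\rho,
\end{align*}
where
\[
  \rho=\beta^5\big(a[v]+2b(w,v)\big)+\beta^6b[v]
       +\beta^4\big(c_\beta[U]-c_0[\chi]\big).
\]
We have $a[\chi]=0$ because $\nabla_x\chi=0$, and $b[\chi]=0$ because
$\|\chi'\|=\chi(0)$. Moreover $a[w]=b(\chi,w)=0$, because the
integrands over $Z$ are odd in $t$ and $w(\cdot,0)=0$.
By~\eqref{eq:w}, the coefficient of $\beta^2$ is then $-M$ and that of
$\beta^3$ is zero.

Next, $\|U-\chi\|_Z\le C\beta(1+\|v\|_Z)$ and
$|c_\beta[\chi]-c_0[\chi]|\le C\beta^2$. With~\eqref{eq:bounded} this
gives $|\rho|\le C\beta^5(1+\|v\|_Z^2)$, and~\eqref{eq:expansion}
follows from~\eqref{eq:vJ}. Finally, if $C\beta\le1$,
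then~\eqref{eq:expansion} implies
\begin{align*}
  q_\beta[U]&\ge-M\beta^2+E\beta^4-C\beta^5+\beta^4(1-C\beta)\big(J(v)-E\big)\\
  &\ge-M\beta^2+E\beta^4-C\beta^5 .
\end{align*}
Since $v\mapsto\beta w+\beta^2v$ maps $\cN$ onto itself, this
is~\eqref{eq:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Recall that $\alpha=2$ and that $\sfA_\beta$ is unitarily equivalent to
$\mathsf H_{2,\beta}+1$. The argument has three steps.

\medskip
\noindent\underline{\emph{Step 1: At most one eigenvalue.}}
For $\psi\in C_0^\infty(\R^2\setminus\overline B)$, formulas
\eqref{eq:tau} and~\eqref{eq:q} show that $\psi\chi$ lies in the domain
of $\sfA_\beta$ and that $\sfA_\beta(\psi\chi)=(-\Delta\psi)\chi$. At
every non-negative energy the planar Laplacian has a Weyl sequence made
of such functions $\psi$. So $[0,\infty)$ is contained in the essential
spectrum of $\sfA_\beta$.

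For small $\beta$, Lemma~\ref{lem:split} with $\delta=0$ and
Lemma~\ref{lem:coercive} give
\begin{equation}\label{eq:codim}
  q_\beta[U]\ge0\qquad\text{whenever }U\in H^1(\R^3)
  \text{ and }\overline U(R)=0 .
\end{equation}
This is a single linear condition on $U$, so the spectral subspace of
$\sfA_\beta$ for $(-\infty,0)$ has dimension at most one. Thus
$\sd(\sfA_\beta)$ consists of exactly one simple eigenvalue as soon as
$\inf\sigma(\sfA_\beta)<0$.

\medskip
\noindent\underline{\emph{Step 2: Matching the two energies.}}
Put
\begin{equation}\label{eq:P}
  s_*:=\frac2R\exp\Big(-\gamma-\frac{2\pi E}{M^2}\Big),
  \qquad \cP_{2,f}:=s_*^2 .
\end{equation}
Fix $s>0$ and let
\[
  \delta=\delta_s(\beta):=s\exp\Big(-\frac{2\pi}{M\beta^2}\Big),
  \qquad\theta:=\frac{M^2}{2\pi}\ln\frac{s}{s_*}.
\]
By Lemma~\ref{lem:tail},
\[
  \frac{2\pi}{\Lambda(\delta)}
  =\frac{2\pi}{M\beta^2}-\frac{2\pi}{M^2}(\theta-E)+o(1),\qquad\beta\to0+.
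\]
Taking reciprocals, we obtain
\begin{equation}\label{eq:match}
  \Lambda(\delta)-M\beta^2+E\beta^4=\theta\beta^4+o(\beta^4).
\end{equation}

\medskip
\noindent\underline{\emph{Step 3: Existence and asymptotics.}}
Suppose first that $s>s_*$, so that $\theta>0$. Let $U\in H^1(\R^3)$
satisfy $\overline U(R)=1$. Lemmas~\ref{lem:split} and~\ref{lem:tail},
together with \eqref{eq:lower} and~\eqref{eq:match}, give
\[
  q_\beta[U]+\delta^2\|U\|^2
  \ge\Lambda(\delta)-M\beta^2+E\beta^4-C\beta^5
  =\theta\beta^4+o(\beta^4).
\]
The right-hand side does not depend on $U$ and is positive for small
$\beta$. By homogeneity and~\eqref{eq:codim},
$\inf\sigma(\sfA_\beta)\ge-\delta_s(\beta)^2$ for all sufficiently
small $\beta$.

Suppose now that $s<s_*$, so that $\theta<0$. Fix $v\in\cN$ with
$J(v)-E<-\theta$, and take $U:=\phi_\delta\chi+\beta w+\beta^2v$. For
this $U$ the last term in~\eqref{eq:split} is
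$\cO(\delta^2)=o(\beta^4)$. Hence \eqref{eq:expansion}
and~\eqref{eq:match} give
\[
  q_\beta[U]+\delta^2\|U\|^2=\big(\theta+J(v)-E\big)\beta^4+o(\beta^4).
\]
This is negative for small $\beta$, so
$\inf\sigma(\sfA_\beta)<-\delta_s(\beta)^2<0$.

By Step~1 there is exactly one discrete eigenvalue, and it is simple.
Since $s$ may be taken arbitrarily close to $s_*$ on either side,
\[
  \lim_{\beta\to0+}\exp\Big(\frac{4\pi}{M\beta^2}\Big)\inf\sigma(\sfA_\beta)=-s_*^2 .
\]
As $4M=\cD_{2,f}$, this is~\eqref{eq:main} for $\alpha=2$.
Proposition~\ref{prop:scaling} gives the general case, with
$\cP_{\alpha,f}=\frac14\alpha^2\,\cP_{2,f_{\alpha/2}}$, and the scaling
law for $\cP_{\alpha,f}$.\qed

\section{Discussion}\label{sec:dis}

Formula~\eqref{eq:P} explains the prefactor. The gap behaves like a
multiple of $\exp(-4\pi/m)$ with $m=M\beta^2-E\beta^4+o(\beta^4)$, so
the fourth-order coefficient contributes a finite factor. The number
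$E$ depends on the auxiliary radius $R$, but $\cP_{2,f}$ does not,
because it is determined by~\eqref{eq:main}.

In~\cite[Sec.~4]{EKL18} it is suggested that small deformations produce
no bound states in space dimensions $d\ge4$. Our argument confirms
this. If $x\in\R^{d-1}$ with $d\ge4$, Hardy's inequality gives
$\|\psi\|_{L^2(B)}\le\frac{2R}{d-3}\|\nabla\psi\|$ for every
$\psi\in H^1(\R^{d-1})$. Using it in place of Poincar\'e's inequality
proves Lemma~\ref{lem:coercive} on all of $H^1(\R^d)$. Together with
the Weyl sequences of Step~1, this shows that
$\sigma(\Op)=[-\frac14\alpha^2,\infty)$ for small $\beta$.

The method is perturbative. It does not decide whether in $\R^3$ a
bound state exists for all $\alpha,\beta>0$;
cf.~\cite[Problem~7.5]{E08}.

\end{document}
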